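\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4,amssymb,amsmath,enumerate}

\newtheorem{thmgl}{Theorem}
\newtheorem{propgl}{Proposition}
\newtheorem{lemgl}{Lemma}
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{remgl}{Remark}
\newtheorem{remsgl}[remgl]{Remarks}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mf{g}}
\newcommand{\ft}{\mf{t}}
\newcommand{\fs}{\mf{s}}
\newcommand{\fa}{\mf{a}}
\newcommand{\fm}{\mf{m}}
\newcommand{\N}{\mc{N}}
\newcommand{\T}{\mc{T}}
\newcommand{\Tt}{\widetilde{\mc{T}}}
\newcommand{\F}{\mb{F}}
\newcommand{\Q}{\mb{Q}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\rs}{{\rm s}}
\newcommand{\rn}{{\rm n}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\GL}{{\rm GL}}
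\newcommand{\Der}{{\rm Der}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Fr}{{\rm Fr}}

\begin{document}

\title[Infinitesimal invariants and the nilpotent variety]
{Infinitesimal invariants and the nilpotent variety of a restricted Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite dimensional restricted Lie algebra over an algebraically closed field of characteristic $p>0$. Premet conjectured in 1990 that the variety of nilpotent elements of $\g$ is irreducible. We reduce the conjecture to the $p$-envelopes of simple Lie algebras. Then we prove it, in every characteristic and without using any classification, when all maximal tori of $\g$ have the same dimension and when $\g$ has toral rank at most $2$. For $p>3$ it follows for every $\g$ whose simple composition factors are restricted. We also extend Steinberg's formulas for the numbers of nilpotent elements and of maximal tori over a finite field to all restricted Lie algebras whose maximal tori have the same dimension.
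\end{abstract}

\maketitle

\section*{Introduction}

Algebras of infinitesimal invariants such as $K[\g]^\g$ and $K[G]^\g$ serve as commutative models for the centres of enveloping algebras in positive characteristic. For a reductive group $G$ with Lie algebra $\g$ they are well understood. Under mild assumptions they are generated by the $p$-th powers and the $G$-invariants (\cite{FP}, \cite{Do}), and they have unique factorisation (\cite{PT}, \cite{Ta}). In this setting the common zeros of the basic invariants form an irreducible complete intersection, the nilpotent cone.

An arbitrary restricted Lie algebra $\g$ need not come from a smooth group, but it still has basic invariants. Let $s$ be the largest dimension of a torus in $\g$. Premet \cite{P1} constructed $s$ homogeneous elements of $K[\g]^\g$ whose zero set is the variety $\N(\g)$ of nilpotent elements, and he conjectured that $\N(\g)$ is always irreducible. For $s=1$ this is a question about factorisation: it says that the basic invariant is a power of an irreducible polynomial.

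The conjecture is known for Lie algebras of algebraic groups (see \cite{Ja}), for the Jacobson--Witt algebras \cite{P2}, the Poisson algebras \cite{Sk2}, the restricted special and Hamiltonian algebras (\cite{WCL}, \cite{We}), the $p$-envelopes of the Zassenhaus algebras for $p>3$ \cite{Ch1}, and some related semi-simple algebras \cite{Ch2}. These proofs treat one family at a time and use a large group of automorphisms or explicit normal forms. To our knowledge the conjecture was open even for the restricted contact and Melikian algebras.

In this paper we give an argument which uses neither. Our main result, Theorem~\ref{thm.main}, has two parts. The first says that the number of irreducible components of $\N(\g)$ is multiplicative in extensions. So the conjecture only concerns simple Lie algebras. The second says that $\N(\g)$ is irreducible if every maximal torus of $\g$ has dimension $s$ or $1$. This includes all $\g$ with $s\le2$. For $p>3$ the two parts together prove the conjecture for all simple restricted Lie algebras, and for every $\g$ whose simple composition factors are restricted. We do not prove the conjecture in full. For $p>3$ what is left are the non-restricted simple Lie algebras of Cartan or Melikian type and absolute toral rank at least $3$, apart from the Zassenhaus algebras.

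The proof goes through the variety of maximal tori. For a reductive group this is $G/N_G(T)$, which has the rational cohomology of a point. In Section~\ref{s.tori} we show that this remains true for every $\g$ whose maximal tori all have the same dimension. The reason is a conflict of weights: the cohomology embeds in that of the variety of toral elements, which is pure, and also in that of an open subset of an affine space. In Section~\ref{s.nilp} we count points. If such a $\g$ is defined over $\F_q$, then it has exactly $q^{\dim\g-s}$ nilpotent elements and $q^{\dim\g-r}$ maximal tori over $\F_q$, where $r$ is the dimension of a Cartan subalgebra. For reductive groups and their Lie algebras these formulas go back to Fine and Herstein \cite{FH}, Steinberg \cite{St} and Springer \cite{Sp}, and counting by means of the Jordan decomposition is classical in that case. The final section contains a unique factorisation result for arbitrary $\g$ and an example.

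Throughout $K$ is an algebraically closed field of characteristic $p>0$ and $\g$ is a restricted Lie algebra over $K$ of finite dimension $n$. Our general reference is \cite{Str}. We write $\la x\ra$ for the restricted subalgebra generated by $x\in\g$ and $x=x_\rs+x_\rn$ for the Jordan decomposition. We have $x_\rn^{[p]^n}=0$. An element $t$ is {\it toral} if $t^{[p]}=t$. A {\it torus} is a restricted subalgebra that consists of semi-simple elements. It is abelian and has a basis of toral elements. The largest dimension $s$ of a torus is the {\it toral rank} of $\g$. We call $\g$ {\it equitoral} if all tori that are maximal under inclusion have dimension $s$.

For a torus $\fs$ with centraliser $\g^\fs$ we have $\g=\g^\fs\oplus[\fs,\g]$, and we put $\g(\fs)=\g^\fs/\fs$. If $y$ is semi-simple, then $\la y\ra$ is a torus and we write $\g^y$ and $\g(y)$ for $\g^{\la y\ra}$ and $\g(\la y\ra)$. An element $x\in\g^\fs$ has a semi-simple image in $\g(\fs)$ if and only if $x_\rn=0$, and a nilpotent image if and only if $x_\rs\in\fs$. So the tori of $\g(\fs)$ correspond to the tori of $\g$ that contain $\fs$, and
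\begin{equation}\label{eq.bij}
\N(\g^\fs)\to\N(\g(\fs))\text{\quad is bijective.}
\end{equation}

Premet's theorem (\cite{P1}, see also \cite{P3} Thm.~4.2) states that for a suitable $e\ge0$ there are homogeneous polynomials $\psi_0,\ldots,\psi_{s-1}$ on $\g$ with
\begin{equation}\label{eq.psi}
x^{[p]^{s+e}}=\sum_{i=0}^{s-1}\psi_i(x)\,x^{[p]^{i+e}}\text{\qquad for all }x\in\g,
\end{equation}
that $\N=\N(\g)$ is their zero set, and that all irreducible components of $\N$ have dimension $n-s$. The $\psi_i$ are the basic invariants mentioned above.

\section{The variety of maximal tori}\label{s.tori}

Let $X_k\subseteq\g^k$ be the locally closed subscheme of $k$-tuples of commuting, linearly independent toral elements. The group $\GL_k(\F_p)$ acts freely on it. The points of $\T_k=X_k/\GL_k(\F_p)$ are the $k$-dimensional tori of $\g$. We put $\T=\T_s$. For $s>0$ let $\Tt$ be the quotient of $X_s$ by the stabiliser in $\GL_s(\F_p)$ of the line spanned by the first basis vector. Its points are the pairs $\fs\subseteq\ft$ with $\fs\in\T_1$ and $\ft\in\T$. So we have a morphism $\pi:\Tt\to\T_1$ and a surjective finite \'etale morphism $\Tt\to\T$. Finally, let $U_k$ be the set of $x\in\g$ with $\dim\la x_\rs\ra=k$. Varieties are allowed to be reducible.

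Schemes of tori were studied in \cite{FV}. We prove the few facts about them that we need.

\begin{lemgl}\label{lem.smooth}
\begin{enumerate}[{\rm(i)}]
\item The projections $X_{k+1}\to X_k$ are smooth. The variety $\T_k$ is smooth and its tangent space at $\ft$ is $\g/\g^\ft$.
\item The morphism $\pi$ is smooth and $\pi^{-1}(\fs)$ is isomorphic to the variety of $(s-1)$-dimensional tori of $\g(\fs)$.
\item $U_0\cup\cdots\cup U_k$ is closed in $\g$, and $\rho_k:x\mapsto\la x_\rs\ra$ is a morphism $U_k\to\T_k$.
\end{enumerate}
\end{lemgl}

\begin{proof}
(i).\ Let $A$ be a commutative $K$-algebra, $J$ an ideal with $J^2=0$ and $(t_1,\ldots,t_k)\in X_k(A)$. The centraliser $\mf c$ of the $t_i$ in $\g\ot A$ is the image of the idempotent $\prod_i(1-(\ad\,t_i)^{p-1})$. So it maps onto their centraliser in $\g\ot A/J$. Take a toral element of the latter and lift it to $t\in\mf c$. Then $v=t^{[p]}-t$ lies in $\g\ot J$. It commutes with $t$ and satisfies $v^{[p]}=0$. Hence $(t^{[p]})^{[p]}=(t+v)^{[p]}=t^{[p]}$, and $t^{[p]}\in\mf c$ is a toral lift. This proves that $X_{k+1}\to X_k$ is smooth.

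By Jacobson's formula the tangent space at $t$ of the scheme of toral elements is $\{v\,|\,(\ad\,t)^{p-1}v=v\}=[t,\g]$. Applying this to the successive centralisers we see that $X_k$ has dimension $n-\dim\g^\ft$ at a basis $(t_i)$ of $\ft$. The tuples $([v,t_i])_i$, $v\in\g$, are tangent to $X_k$ and form a space isomorphic to $\g/\g^\ft$. So they form the whole tangent space.\\
(ii).\ Smoothness follows from (i). Reduction modulo $\fs$ gives a morphism from $\pi^{-1}(\fs)$ to the variety of $(s-1)$-dimensional tori of $\g(\fs)$. It is bijective, both varieties are smooth, and it identifies both tangent spaces at $\ft$ with $\g^\fs/\g^\ft$. So it is an isomorphism.\\
(iii).\ The torus $\la x_\rs\ra$ is generated by $x^{[p]^n}$. So its dimension is at most $k$ if and only if $x^{[p]^n},\ldots,x^{[p]^{n+k}}$ are linearly dependent. Over $U_k$ the first $k$ of these elements span a vector bundle of tori. Its toral bases form a $\GL_k(\F_p)$-torsor over $U_k$ which maps equivariantly to $X_k$. This map induces $\rho_k$.
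\end{proof}

In the rest of this section $K=\ov\F_p$. We fix a prime $\ell\ne p$ and write $H^i$ for $\ell$-adic cohomology with coefficients in $\Q_\ell$. Every variety is defined over some finite field, and weights refer to the geometric Frobenius $\Fr$ (see \cite{De}). A variety is {\it acyclic} if it has the cohomology of a point.

\begin{lemgl}\label{lem.weights}
\begin{enumerate}[{\rm(i)}]
\item $\T$ is irreducible, and for $i>0$ all weights of $H^i(\T)$ are at least $i+1$.
\item If $s>0$ and all nonempty fibres of $\pi$ are acyclic, then $H^i(\T)$ embeds in $H^i(\pi(\Tt))$, compatibly with $\Fr$.
\end{enumerate}
\end{lemgl}

\begin{proof}
(i).\ Choose $c_1,\ldots,c_s\in K$ linearly independent over $\F_p$. For $(t_i)\in X_s$ the element $\sum c_it_i$ generates the torus spanned by the $t_i$. So we obtain a morphism $X_s\to U_s$ whose composite with $\rho_s$ is the finite \'etale map $X_s\to\T$. It follows that $\rho_s$ is surjective and that $\rho_s^*:H^i(\T)\to H^i(U_s)$ is injective. Since $U_s$ is open in $\g$, $\T$ is irreducible. Put $D=\g\sm U_s$. For $i>0$ we have $H^i(U_s)\cong H^{i+1}_D(\g)$, which is dual to $H_c^{2n-i-1}(D)(n)$. By \cite{De} 3.3.4 the weights of the latter are at most $-i-1$.\\
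(ii).\ The set $\pi(\Tt)$ is open. Over a connected component of it $\pi$ is smooth of some relative dimension $d$. By Poincar\'e duality on the fibres the trace map $R\pi_!\Q_\ell(d)[2d]\to\Q_\ell$ is an isomorphism. Taking cohomology with compact support and dualising, we find that $\pi^*:H^i(\pi(\Tt))\to H^i(\Tt)$ is an isomorphism. Furthermore $H^i(\T)$ embeds in $H^i(\Tt)$, because $\Tt\to\T$ is finite, \'etale and surjective.
\end{proof}

By Lemmas~\ref{lem.smooth}(i) and \ref{lem.weights}(i) the centralisers of all $s$-dimensional tori have the same dimension. We denote it by $r$. So $\dim\T=n-r$.

The next proposition holds for every $\g$. Its proof uses the splitting of equivariant $K$-theory according to cyclic diagonalisable subgroups, which is due to Thomason \cite{Th3} and was developed further in \cite{VV}. The passage from a K\"unneth formula to Tate motives at the end is in the spirit of \cite{To}.

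\begin{propgl}\label{prop.pure}
$H^i(\T_1)$ is zero for $i$ odd and pure of weight $i$ for $i$ even.
\end{propgl}

\begin{proof}
Choose a faithful restricted representation $\g\subseteq\mf{gl}_N$. Let $G\subseteq\GL_N$ be the infinitesimal subgroup scheme of height at most $1$ with Lie algebra $\g$, let $T\subseteq\GL_N$ be the diagonal torus and put $M=\GL_N/G$. The stabilisers in $T$ of the points of $M$ have height at most $1$.

Let $d$ be a nonzero diagonal matrix with entries in $\F_p$. The elements of $X_1$ that are conjugate to $d$ under $\GL_N$ form an open and closed subvariety $X^d$, and these subvarieties cover $X_1$. Put
$$\widetilde F=\{h\in\GL_N\,|\,h^{-1}dh\in\g\}\text{\quad and\quad}F=T\backslash\widetilde F .$$
The map $h\mapsto h^{-1}dh$ identifies $F$ with the bundle over $X^d$ of ordered decompositions of the eigenspaces into lines. So $F$ is smooth, and it is an iterated affine bundle over a product of flag bundles over $X^d$. Hence $H^i(X^d)$ embeds in $H^i(F)$. Since $H^i(\T_1)$ embeds in $H^i(X_1)$, it suffices to prove the assertion for $F$.

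Let $\phi:\mu_p\hookrightarrow T$ be the homomorphism whose differential maps $1$ to $d$. Over any $K$-algebra, $h^{-1}\phi h$ factors through $G$ if and only if $h^{-1}dh$ lies in the Lie algebra of $G$ (\cite{DG} II, \S7). So $\widetilde F$ is the inverse image in $\GL_N$ of the fixed point scheme $M^\phi$.

Let $\zeta$ be a primitive $p$-th root of unity in $\mb C$ and put $\Lambda=\Q(\zeta)$. We write $\KK_*$ for the $K$-theory of coherent sheaves tensored with $\Lambda$, with a superscript for equivariant sheaves. Its basic properties can be found in \cite{Th2}. Let $R$ be the group algebra over $\Lambda$ of the character group of $T$. For a character $\chi$ let $j(\chi)\in\mb Z/p\mb Z$ be the weight of $\chi\circ\phi$. Let $\fm_\phi$ be the kernel of the homomorphism $R\to\Lambda$ given by $\chi\mapsto\zeta^{j(\chi)}$, and let $\fm_1$ be the augmentation ideal. Let $Y$ be a smooth quasi-projective variety on which $T$ and $G$ act trivially. We proceed in five steps.

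\smallskip
(a) {\it $\KK^T_0(M)$ is finite dimensional and the product $\KK_0^T(M)\ot_\Lambda\KK_*(Y)\to\KK_*^T(M\times Y)$ is an isomorphism of $R$-modules.}

We have $\KK_*^T(M\times Y)=\KK_*^G((T\backslash\GL_N)\times Y)$. The variety $T\backslash\GL_N$ is obtained from a point by a tower of $G$-equivariant projective bundles, followed by a tower of torsors under $G$-equivariant vector bundles. By the projective bundle theorem and homotopy invariance, $\KK_*^G((T\backslash\GL_N)\times Y)$ is a direct sum of $N!$ copies of $\KK_*^G(Y)$, with a basis of line bundles that does not depend on $Y$. The $G$-equivariant coherent sheaves on $Y$ are the coherent modules for $\mc O_Y\ot u(\g)$, where $u(\g)$ is the restricted enveloping algebra. This algebra is finite dimensional, and modulo its nilpotent radical it is a product of matrix algebras over $K$. By d\'evissage $\KK_*^G(Y)=\KK_0^G({\rm pt})\ot_\Lambda\KK_*(Y)$, and (a) follows.

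\smallskip
(b) {\it The direct image $\KK_*^T(M^\phi\times Y)_{\fm_\phi}\to\KK_*^T(M\times Y)_{\fm_\phi}$ is an isomorphism.}

Thomason's concentration theorem (\cite{Th3} Thm.~2.1) says that, after localising at a prime ideal $\mf p$ of the representation ring of $T$, the direct image from the fixed point scheme of $T_{\mf p}$ is an isomorphism. Here $T_{\mf p}$ is the intersection of the scheme theoretic kernels of the characters $\chi$ with $\chi-1\in\mf p$. For the prime ideal below $\fm_\phi$ this group is $\phi(\mu_p)$.

\smallskip
(c) {\it There is an isomorphism $\KK_*^T(M^\phi\times Y)_{\fm_\phi}\cong\KK_*^T(M^\phi\times Y)_{\fm_1}$.}

Since $\phi(\mu_p)$ acts trivially on $M^\phi\times Y$, the category of equivariant sheaves is the direct sum of the subcategories on which $\mu_p$ has weight $j\in\mb Z/p\mb Z$. Let $\tau$ act as $\zeta^j$ on the $K$-theory of the $j$-th subcategory. Then $\tau$ is bijective and semi-linear for the automorphism $\chi\mapsto\zeta^{j(\chi)}\chi$ of $R$. This automorphism carries $\fm_\phi$ to $\fm_1$.

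\smallskip
(d) {\it Forgetting the $G$-action gives an isomorphism $\KK_*^T(M^\phi\times Y)_{\fm_1}\to\KK_*(F\times Y)$.}

For a $T$-stable locally closed subscheme $V$ of $M^\phi\times Y$ let $\widetilde V$ be its inverse image in $\widetilde F\times Y$ and put $F_V=T\backslash\widetilde V$. We have a map $\KK_*^T(V)=\KK_*^G(F_V)\to\KK_*(F_V)$. The characters of $T$ act on the target through line bundles, so $\fm_1$ acts nilpotently there. We obtain maps $\KK_*^T(V)_{\fm_1}\to\KK_*(F_V)$ that are compatible with the localisation sequences and with passing to $V_{\rm red}$. We show that they are all bijective.

By noetherian induction it suffices to do this for some nonempty $T$-stable open subset of each reduced $V$. By the generic slice theorem (\cite{Th1} Prop.~4.10) we may therefore assume that $V=T/S\times B$, where $S$ is a subgroup scheme of $T$ and $T$ acts trivially on $B$. The group $S$ is a stabiliser, so it is finite and its representation ring tensored with $\Lambda$ is a product of copies of $\Lambda$. Hence $\KK_*^T(V)_{\fm_1}=\KK_*^S(B)_{\fm_1}=\KK_*(B)$, and our map is the inverse image under the natural morphism $f:F_V\to B$. This morphism is flat, because $\widetilde V\to B$ is flat. It is bijective on geometric points, because $G$ is infinitesimal. Filtering by the dimension of the support we are reduced to the fibres of $f$. Such a fibre is a local artinian scheme whose residue field is a finite purely inseparable extension of the residue field of the point below it. There $f^*$ is a positive integer multiple of the map given by this field extension, which is bijective on rational $K$-theory. This proves (d).

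\smallskip
(e) The isomorphisms in (b), (c) and (d) commute with products with elements of $\KK_*(Y)$. So by (a), $\KK_0(F)$ is finite dimensional and
$$\KK_0(F)\ot_\Lambda\KK_*(Y)\to\KK_*(F\times Y)$$
is bijective for all $Y$. The same then holds with $\Q$ instead of $\Lambda$.

We now use the category of motives over $K$ with rational coefficients (\cite{CD1}, \cite{CD2}). We need the following facts. The Chern character identifies the rational $K$-theory of smooth varieties with their motivic cohomology, compatibly with products. The twists and shifts of the motives ${\sf M}(Y)$ generate the category, and they are dualisable. There is an $\ell$-adic realisation functor.

Choose a basis $z_1,\ldots,z_m$ of the rational Chow ring of $F$, with $z_i$ of codimension $b_i$. It defines a morphism $z:{\sf M}(F)\to\bigoplus_i\Q(b_i)[2b_i]$. The K\"unneth formula above says that the dual of $z$ induces a bijection on the morphisms from any twist and shift of any ${\sf M}(Y)$. So the dual of $z$ is an isomorphism. Applying the realisation functor we see that the cycle classes of the $z_i$ form a basis of $H^*(F)$. This proves the proposition.
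\end{proof}

\begin{thmgl}\label{thm.acyclic}
If $\g$ is equitoral, then its variety of maximal tori $\T$ is acyclic.
\end{thmgl}

\begin{proof}
We use induction on $s$. For $s=0$, $\T$ is a point. Let $s>0$ and $\fs\in\T_1$. Every maximal torus of $\g^\fs$ contains $\fs$ and is maximal in $\g$. So $\g(\fs)$ is equitoral of toral rank $s-1$. By Lemma~\ref{lem.smooth}(ii) and the induction hypothesis, $\pi$ is surjective with acyclic fibres. By Lemma~\ref{lem.weights}(ii) and Proposition~\ref{prop.pure}, $H^i(\T)$ is pure of weight $i$. By Lemma~\ref{lem.weights}(i) it is zero for $i>0$ and one-dimensional for $i=0$.
\end{proof}

For a variety $V$ defined over $\F_q$ we denote the number of its $\F_q$-points by $|V|$. If $\g$ is defined over $\F_q$, then the trace formula and Poincar\'e duality give
\begin{equation}\label{eq.trace}
q^{r-n}|\T|=\sum_i(-1)^i\,\tr\big(\Fr^{-1},H^i(\T)\big).
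\end{equation}

\begin{cornn}
If $\g$ is equitoral and defined over $\F_q$, then exactly $q^{n-r}$ of its maximal tori are defined over $\F_q$.
\end{cornn}

\section{The nilpotent variety}\label{s.nilp}

In the next lemma and proposition $K=\ov\F_p$, the algebra $\g$ is defined over $\F_q$, and ``rational'' means defined over $\F_q$. The Jordan components of a rational element are rational.

\begin{lemgl}\label{lem.coset}
Let $\fa$ be a rational restricted ideal of $\g$. Then $|\N(\g)|=|\N(\fa)|\cdot|\N(\g/\fa)|$.
\end{lemgl}

\begin{proof}
Let $C$ be a rational coset of $\fa$ which is nilpotent in $\g/\fa$. We show by induction on $\dim\fa$ that $|C\cap\N(\g)|=|\N(\fa)|$. Summing over $C$ then gives the lemma.

For $x\in C$ we have $x_\rs\in\fa$ and $x_\rn\in C$. So $|C|=\sum_y|C\cap\N(\g^y)|$, where $y$ runs over the rational semi-simple elements of $\fa$. Let $y\ne0$. Since $\g=\g^y\oplus[y,\g]$ and $[y,\g]\subseteq\fa$, the set $C\cap\g^y$ is a rational coset of $\fa^y$ in $\g^y$, and it is nilpotent in $\g^y/\fa^y\cong\g/\fa$. By \eqref{eq.bij} its nilpotent elements correspond to those of its image in $\g(y)$. This image is a coset of the ideal $\fa(y)$, which has smaller dimension than $\fa$. By induction we obtain
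$$q^{\dim\fa}=|C\cap\N(\g)|+\sum_{y\ne0}|\N(\fa(y))| .$$
So $|C\cap\N(\g)|$ does not depend on $C$, and we may take $C=\fa$.
\end{proof}

For $s>0$ let $Z=\T_1\sm\pi(\Tt)$. This is the closed set of one-dimensional tori that are not contained in an $s$-dimensional torus. Suppose that every maximal torus of $\g$ has dimension $1$ or $s$. Then a nonzero torus $\fs$ satisfies exactly one of the following:
\begin{enumerate}[(A)]
\item $\fs\in Z$, and $\g(\fs)$ consists of nilpotent elements;
\item $\fs\notin Z$, and $\g(\fs)$ is equitoral of toral rank $s-\dim\fs$.
\end{enumerate}
Indeed, if $\fs$ is contained in a maximal torus of dimension less than $s$, then $\fs$ is equal to that torus and (A) holds. Otherwise (B) holds. If $\g$ is equitoral, then $Z$ is empty.

\begin{propgl}\label{prop.count}
\begin{enumerate}[{\rm(i)}]
\item If $s>0$ and every maximal torus of $\g$ has dimension $1$ or $s$, then
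$$q^{-n}|\N|=1-(1-q^{-s})\,q^{r-n}|\T|-(1-q^{-1})\sum_{\fs\in Z(\F_q)}q^{\dim\g^\fs-n}.$$
\item If $\g$ is equitoral, then $|\N|=q^{n-s}$.
\end{enumerate}
\end{propgl}

\begin{proof}
We prove both statements by induction on $s$. For $s=0$ we have $\N=\g$. Let $s>0$. The Jordan decomposition and \eqref{eq.bij} give
$$q^n=|\N|+\sum_{y\ne0}|\N(\g(y))|,$$
where $y$ runs over the nonzero rational semi-simple elements of $\g$.

If $\fs=\la y\ra$ satisfies (A), then $|\N(\g(y))|=q^{\dim\g^\fs-1}$. Each rational $\fs\in Z$ occurs for $q-1$ elements $y$.

If $\la y\ra$ satisfies (B), then $|\N(\g(y))|=q^{\dim\g^y-s}$ by induction. The variety of maximal tori of $\g(y)$ has dimension $\dim\g^y-r$. So by the corollary to Theorem~\ref{thm.acyclic} exactly $q^{\dim\g^y-r}$ rational $\ft\in\T$ contain $y$. Thus $|\N(\g(y))|$ is $q^{r-s}$ times the number of these tori. Every rational $\ft\in\T$ has $q^s-1$ nonzero rational elements, and all of them generate tori that satisfy (B). So the elements $y$ of this kind contribute $q^{r-s}(q^s-1)|\T|$ in total. This proves (i).

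If $\g$ is equitoral, then $Z$ is empty and $|\T|=q^{n-r}$. So (ii) follows from (i).
\end{proof}

\begin{lemgl}\label{lem.codim}
Suppose that $s>0$ and that every maximal torus of $\g$ has dimension $1$ or $s$. Then every irreducible component of $Z$ has codimension at least $s$ in the component of $\T_1$ that contains it.
\end{lemgl}

\begin{proof}
Let $Z'$ be an irreducible component of $Z$, of codimension $c$, and put $B=\rho_1^{-1}(Z')$. By (A) the fibre of $B\to Z'$ over $\fs$ is the set of non-nilpotent elements of $\g^\fs$. It has dimension $\dim\g^\fs$, and $\T_1$ has dimension $n-\dim\g^\fs$ at $\fs$. So $\dim B=n-c$.

The set $B$ is stable under nonzero scalars, and it is closed in $\g\sm\N$ by Lemma~\ref{lem.smooth}(iii). So its closure $\ov B$ in $\g$ is a cone contained in $B\cup\N$. Let $\ft\in\T$. Then $\ft\cap B=\emptyset$ by the definition of $Z$, and $\ft\cap\N=\{0\}$. Hence $\ov B\cap\ft=\{0\}$. Since every component of $\ov B$ contains $0$, this gives $\dim\ov B\le n-s$.
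\end{proof}

From now on $K$ is again arbitrary. Let $c(\g)$ be the number of irreducible components of $\N(\g)$.

\begin{thmgl}\label{thm.main}
\begin{enumerate}[{\rm(i)}]
\item For every restricted ideal $\fa$ of $\g$ we have $c(\g)=c(\fa)\,c(\g/\fa)$.
\item If every maximal torus of $\g$ has dimension $1$ or $s$, then $\N(\g)$ is irreducible. In particular, this holds if $\g$ is equitoral and if $s\le2$.
\end{enumerate}
\end{thmgl}

\begin{proof}
We first reduce to $K=\ov\F_p$. The algebra $\g$, the ideal $\fa$ and the quotient $\g/\fa$ come from restricted Lie algebras that are free over a finitely generated $\F_p$-subalgebra $A$ of $K$. The nilpotent varieties and the $X_k$ are then defined over $A$. The number of irreducible components of the geometric fibres of a scheme of finite type over $A$ is constant on a dense open subset of ${\rm Spec}\,A$ (\cite{EGA} 9.7.8). A maximal torus of dimension $k$ exists if and only if $X_{k+1}\to X_k$ is not surjective, which is also a constructible condition. So we may replace $\g$ by its fibre at a general closed point.

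Now let $K=\ov\F_p$. Choose a finite field over which all the varieties below and their irreducible components are defined, and let $\F_q$ run over its finite extensions. Since $\N$ has pure dimension $n-s$, the Lang--Weil estimate gives
\begin{equation}\label{eq.LW}
q^{-n}|\N|=c(\g)\,q^{-s}+O(q^{-s-1/2}).
\end{equation}
(i).\ This follows from Lemma~\ref{lem.coset} and \eqref{eq.LW}, applied to $\g$, $\fa$ and $\g/\fa$.\\
(ii).\ We may assume that $s>0$. By Lemma~\ref{lem.codim}, $Z$ has codimension at least $s$ in $\T_1$. Let $a$ be the number of its irreducible components of codimension exactly $s$. Since $\T_1$ has dimension $n-\dim\g^\fs$ at $\fs$, we have
\begin{equation}\label{eq.Z}
\sum_{\fs\in Z(\F_q)}q^{\dim\g^\fs-n}=a\,q^{-s}+O(q^{-s-1/2}).
\end{equation}

By (B), Lemma~\ref{lem.smooth}(ii) and Theorem~\ref{thm.acyclic}, the nonempty fibres of $\pi$ are acyclic. So $H^i(\T)$ embeds in $H^i(\T_1\sm Z)$ by Lemma~\ref{lem.weights}(ii). As $\T_1$ is smooth, we have $H^i_Z(\T_1)=0$ for $i<2s$ and $H^{2s}_Z(\T_1)\cong\Q_\ell(-s)^a$. We distinguish three ranges.

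If $0<i\le2s-2$, then $H^i(\T_1\sm Z)=H^i(\T_1)$, which is pure of weight $i$ by Proposition~\ref{prop.pure}. So $H^i(\T)=0$ by Lemma~\ref{lem.weights}(i).

If $i=2s-1$, then $H^i(\T_1)=0$ by Proposition~\ref{prop.pure}. So $H^i(\T_1\sm Z)$ embeds in $H^{2s}_Z(\T_1)$, and $H^{2s-1}(\T)\cong\Q_\ell(-s)^b$ for some $b\le a$.

If $i\ge2s$, then the weights of $H^i(\T)$ are at least $2s+1$ by Lemma~\ref{lem.weights}(i).

So \eqref{eq.trace} gives $q^{r-n}|\T|=1-b\,q^{-s}+O(q^{-s-1/2})$. Substituting this and \eqref{eq.Z} in Proposition~\ref{prop.count}(i) we obtain
$$q^{-n}|\N|=(1+b-a)\,q^{-s}+O(q^{-s-1/2}).$$
By \eqref{eq.LW} we have $c(\g)=1+b-a\le1$. Since $\N$ is nonempty, it is irreducible.
\end{proof}

For a simple (non-abelian) Lie algebra $S$ let $S_p$ be its minimal $p$-envelope, the restricted subalgebra of $\Der(S)$ generated by $\ad\,S$. The toral rank of $S_p$ is called the {\it absolute toral rank} of $S$. By the {\it simple composition factors} of $\g$ we mean the non-abelian factors in a composition series of the Lie algebra $\g$, in which each term is an ideal of the next.

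\begin{cornn}
We have $c(\g)=\prod_Sc(S_p)$, where $S$ runs over the simple composition factors of $\g$, counted with multiplicity. The variety $\N(\g)$ is irreducible if each of these factors satisfies one of the following conditions:
\begin{enumerate}[{\rm(1)}]
\item $S$ has absolute toral rank at most $2$;
\item $S_p$ is equitoral;
\item $p>3$ and $S$ is restricted.
\end{enumerate}
\end{cornn}

\begin{proof}
Choose a chain of restricted subalgebras from $0$ to $\g$, each an ideal in the next, whose factors have no proper nonzero restricted ideals. By Theorem~\ref{thm.main}(i), $c(\g)$ is the product of the numbers $c(\mf f)$ over the factors $\mf f$.

If $\mf f$ is abelian, then $\N(\mf f)$ is a subspace and $c(\mf f)=1$. Otherwise $\mf f$ has trivial centre and is generated as a restricted Lie algebra by a minimal ideal $S$. Then $S$ is non-abelian and every ideal of $S$ is an ideal of $\mf f$. So $S$ is simple and $\mf f\cong S_p$. Since $S_p/S$ is abelian, the algebras $S$ obtained in this way are the simple composition factors of $\g$. This proves the formula.

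In cases (1) and (2) we have $c(S_p)=1$ by Theorem~\ref{thm.main}(ii). In case (3) we have $S=S_p$, and by the classification (\cite{BW}, \cite{PS}) $S$ is classical, a restricted algebra of Cartan type $W$, $S$, $H$ or $K$, or the restricted Melikian algebra. A classical $S$ is the quotient of the Lie algebra of a simple algebraic group by a central torus. The maximal tori of that Lie algebra are conjugate (\cite{Hu} \S13), so $S$ is equitoral. The restricted simple algebras of Cartan type are equitoral by Demu\v skin's description of their maximal tori (\cite{Dem1}, \cite{Dem2}, see \cite{Str} 7.5). The restricted Melikian algebra has toral rank $2$ (see \cite{Sk1}).
\end{proof}

\begin{remsgl}
1.\ By \cite{Ch1} one can add the condition ``$p>3$ and $S$ is a Zassenhaus algebra $W(1;m)$'' to the list in the corollary.\\
2.\ The classification is only used in case (3). Theorem~\ref{thm.main} and cases (1) and (2) are also valid for $p=2$ and $p=3$, where the simple Lie algebras are not known.\\
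3.\ If $\g$ has a maximal torus whose dimension lies strictly between $1$ and $s$, then some of the algebras $\g(\fs)$ with $\fs\in\pi(\Tt)$ are not equitoral. So Theorem~\ref{thm.acyclic} does not apply to all the fibres of $\pi$. This is where our argument stops short of the full conjecture.
\end{remsgl}

\section{Complements}

The first result of this section needs no assumption on $\g$. Let $I(\g)$ be the algebra of those $f\in K[\g]$ that are algebraic over $K(\psi_0,\ldots,\psi_{s-1})$. As in \cite{Ta}, unique factorisation comes from showing that the factors of an invariant are again invariants. The curves in the proof are a form of Winter's exponentials \cite{Wi}.

\begin{propgl}\label{prop.ufd}
Every factor in $K[\g]$ of a nonzero element of $I(\g)$ lies in $I(\g)$. So $I(\g)$ is a unique factorisation domain.
\end{propgl}

\begin{proof}
We first show that every invertible regular function on $X_s$ is locally constant. Let $(t_i)\in X_s$ and let $v\in\g$ satisfy $[t_i,v]=a_iv$, with $a_i\in\F_p$ not all zero. The subalgebra $\la v^{[p]}\ra$ commutes with $v$ and with the $t_i$. The pairs
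$$(c,\xi)\in K\times\la v^{[p]}\ra\text{\quad with\quad}\xi-\xi^{[p]}=c^pv^{[p]}$$
form a closed subgroup of a vector group which is \'etale over the $c$-line. Its identity component is therefore isomorphic to $\mb G_a$, and its tangent line at the origin is spanned by $(1,0)$. Put $t_i'=t_i-a_i(cv+\xi)$. These elements commute, and Jacobson's formula gives
$$(t_i')^{[p]}=t_i-a_i\big(cv+c^pv^{[p]}+\xi^{[p]}\big)=t_i'.$$
They remain linearly independent on the identity component, because $0$ is an isolated point of the variety of toral elements. So we have a morphism $\mb A^1\to X_s$ through $(t_i)$ with tangent vector $([v,t_i])_i$. By Lemma~\ref{lem.smooth}(i) these vectors span the tangent space. Hence an invertible function on $X_s$ has zero differential, and it is the $p$-th power of an invertible function. Repeating this, we see that it is locally constant.

Put $\psi=(\psi_0,\ldots,\psi_{s-1})$. Let $x\in U_s$ and write $x_\rs=\sum c_jt_j$ with $(t_j)\in X_s$. Taking semi-simple parts in \eqref{eq.psi} shows that the $c_j^{p^e}$ form an $\F_p$-basis of the set of roots of $\lambda^{p^s}-\sum_i\psi_i(x)\lambda^{p^i}$. So $\psi(x)$ and the $\F_p$-span of the $c_j$ determine each other. In particular the $\psi_i$ are algebraically independent, and the fibre of $\psi|_{U_s}$ through $x$ consists of the elements $\sum c_jt'_j+z$, where $(t'_j)\in X_s$ and $z$ is nilpotent and commutes with the $t'_j$. Consider a polynomial that has no zero on this fibre. Its values do not depend on $z$, since $z$ can be scaled to $0$. So by the previous paragraph it takes only finitely many values on the fibre.

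Now let $f$ be a factor of a nonzero element of $I(\g)$. That element divides the constant term of an equation of minimal degree which it satisfies over $K[\psi]$. So $f$ divides a nonzero element of $K[\psi]$, and it has no zero on a general fibre of $\psi|_{U_s}$. Hence $(\psi,f):U_s\to\mb A^{s+1}$ is not dominant, which means that $f\in I(\g)$. Unique factorisation is now inherited from $K[\g]$.
\end{proof}

Finally we show that the formula $|\N|=q^{n-s}$ of Proposition~\ref{prop.count}(ii) fails for general $\g$, even when $\N$ is irreducible.

\begin{remgl}
Let $p=2$ and let $\g$ be the restricted Lie algebra of symmetric $3\times3$ matrices of trace zero. It lies in $\mf{sl}_3$ and contains the diagonal torus of $\mf{sl}_3$. So $n=5$ and $s=2$, and $\N$ is irreducible by Theorem~\ref{thm.main}(ii). A matrix $(a_{ij})\in\g$ is nilpotent if and only if
$$\sum_{i<j}(a_{ii}a_{jj}+a_{ij}^2)=0\text{\quad and\quad}
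a_{11}a_{22}a_{33}+a_{11}a_{23}^2+a_{22}a_{13}^2+a_{33}a_{12}^2=0 .$$
Over $\F_2$ there are four solutions with zero diagonal, and two for each of the three nonzero diagonals of trace zero. So $\g$ has $10$ nilpotent elements over $\F_2$, whereas $q^{n-s}=8$. In particular, $\g$ is not equitoral.
\end{remgl}

\end{document}
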